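\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Wave packets and analytic symbols]{A short proof of the wave packet representation of Schr\"odinger propagators with analytic symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cordero, Nicola and Rodino proved that the propagator of a Schr\"odinger equation with an analytic symbol of quadratic growth is, globally in time, a superposition of wave packets which follow the Hamiltonian flow and have analytic, exponentially decaying profiles. We give a short proof of their theorem. The infinite hierarchy of energy estimates in the original argument is replaced by a shift of contour in a Gaussian integral and one Gronwall inequality for a weighted supremum.
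\end{abstract}

\maketitle

\section{Introduction}

This note deals with the initial value problem
\begin{equation}\label{eq}
\begin{cases}
D_tu+a^w(t,x,D)u=0\\
u(s)=f,
\end{cases}
\end{equation}
for $0\leq s\leq t\leq T$ and $x\in\rd$. Here $D_t=-i\partial_t$, and the Weyl symbol $a(t,z)$, $z=(x,\xi)$, is real and has bounded $z$-derivatives of every order $\geq2$. Tataru \cite{tataru} represented the solution as a superposition of wave packets with Schwartz profiles, by a formula which is unaffected by caustics. Cordero, Nicola and Rodino \cite{cnr} established the analytic version of this formula, and applied it to Gabor matrices, Fourier integral operators and analytic singularities. Our purpose is to give a simpler proof of their theorem.

The hypotheses are those of \cite{cnr}:
\begin{itemize}
\item[\bf (i)] $a$ is real-valued on $[0,T]\times\rdd$;
\item[\bf (ii)] for some $C_0>0$,
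\[
|\partial^\alpha_z a(t,z)|\leq C_0^{|\alpha|+1}\alpha!,\qquad |\alpha|\geq2,\ t\in[0,T],\ z\in\rdd;
\]
\item[\bf (iii)] $a(t,\cdot)$ depends continuously on $t$, pointwise or, equivalently, weakly in $\cS'(\rdd)$.
\end{itemize}
The statement involves the quantum and the classical evolution, whose existence does not require analyticity. As in \cite{cnr}, we start from the standard wellposedness in the Schwartz space (cf.\ \cite{tataru}): for $f\in\cS(\rd)$ the problem \eqref{eq} has a unique solution $u(t)=S(t,s)f$ in $C^1([s,T],\cS(\rd))$, and $S(t,s)$ is continuous on $\cS(\rd)$. The classical trajectory $z^t=(x^t,\xi^t)$ with $z^0=z$ and its action $\psi(t,z)$ are defined by
\begin{equation}\label{flow}
\dot x^t=a_\xi(t,z^t),\quad \dot\xi^t=-a_x(t,z^t),\quad
\psi(t,z)=\int_0^t\big(\xi^\tau\dot x^\tau-a(\tau,z^\tau)\big)\,d\tau.
\end{equation}
The map $z\mapsto z^t$ is a smooth diffeomorphism of $\rdd$ with Jacobian $1$.\footnote{The usual theory of ordinary differential equations applies. Indeed, by {\bf (ii)} each $\partial_z^\alpha a$, $|\alpha|\geq1$, is uniformly Lipschitz in $z$ and is a uniform limit of difference quotients of $a$. Hence it is continuous in $(t,z)$, by {\bf (iii)}.} If $\lambda$ is the supremum of the norm of the Hessian of $a$ in $z$, any two trajectories satisfy
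\begin{equation}\label{lip}
|p^t-z^t|\leq e^{\lambda(t-\tau)}|p^\tau-z^\tau|,\qquad 0\leq\tau\leq t\leq T.
\end{equation}

The Gelfand-Shilov space $S^1_1(\rd)$ consists of the smooth functions $f$ such that, for some $C>0$,
\begin{equation}\label{gs}
|y^\gamma\partial^\nu f(y)|\leq C^{|\gamma|+|\nu|+1}\gamma!\nu!,\qquad \gamma,\nu\in\mathbb{N}^d,\ y\in\rd.
\end{equation}
A subset is bounded when one constant $C$ serves for all its elements. Finally, the phase space shifts are $\pi(x,\xi)f(y)=e^{i\xi(y-x)}f(y-x)$.

\begin{theorem}[{\cite[Theorem 1.1]{cnr}}]\label{main}
Assume {\bf (i)--(iii)} and let $g\in S^1_1(\rd)$, $g\neq0$. There is a function $G(t,s,z,y)$ such that, for $f\in\cS(\rd)$ and $0\leq s\leq t\leq T$,
\begin{equation}\label{rep}
S(t,s)f=\int_{\rdd}e^{i\psi(t,z)-i\psi(s,z)}\,\pi(z^t)G(t,s,z,\cdot)\,\langle f,\pi(z^s)g\rangle\,dz,
\end{equation}
and such that, for every $\alpha\in\mathbb{N}^{2d}$, the set
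\[
\{\partial_z^\alpha G(t,s,z,\cdot):\ 0\leq s\leq t\leq T,\ z\in\rdd\}
\]
is bounded in $S^1_1(\rd)$.
\end{theorem}

The proof in \cite{cnr}, which is the only one we know of, estimates all the norms $\|y^\gamma\partial^\nu u(t)\|_{L^2}$. It requires a change of quantization within an analytic symbol class, the expansion of the commutators $[a^w,y^\gamma\partial^\nu]$, continuity estimates for pseudodifferential operators with factorial control of the constants, and an induction on $|\gamma|+|\nu|$ through multiple sums over multi-indices. None of these is needed below. We estimate a single quantity, the exponentially weighted supremum of the coefficients of $u(t)$ against Gaussian wave packets. The analyticity of $a$ is used once, to shift a contour of integration.

The scheme comes from the smooth category, where the phase space transform of $u$ is known to solve a transport equation up to a bounded error \cite{kt,tataru}. The closest argument is that of Marzuola, Metcalfe and Tataru \cite[Section 3]{mmt}, who work in $L^\infty$ with polynomial weights centered on a trajectory. Related arguments in modulation spaces, with weights of at most polynomial growth, are in \cite{rough,kki}. What we add is the observation that this scheme closes with exponential weights, and then makes the analytic energy estimates unnecessary. A bi-Lipschitz map changes a polynomial weight only by a bounded factor, but this fails for exponential weights. We therefore choose a weight which decreases along every trajectory. Its rate shrinks exponentially in time, as the radius of analyticity does in \cite[Theorem 2.1]{cnr}, and we truncate it in the manner of Agmon \cite{agmon}. The choice of $G$ and the treatment of its $z$-derivatives are those of \cite[Section 4]{cnr}, which builds on \cite{tataru}; we only write them in operator form.

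Section 2 contains the weighted estimate and Section 3 the proof of Theorem \ref{main}. In Section 4 we note that the estimate also gives the exponential sparsity of the propagator directly.

\medskip
\noindent{\bf Notation.}
We write $\widehat F(\omega)=\int e^{-i\omega\zeta}F(\zeta)\,d\zeta$, and $\zeta^2=\sum_j\zeta_j^2$ for complex vectors. The $L^2$ product $\langle\cdot,\cdot\rangle$ is linear in the first entry. The operators $\pi(p)$ are unitary, and $\pi(p)\pi(q)$ equals $\pi(p+q)$ up to a factor of modulus one. For $f,g\in\cS(\rd)$, $g\neq0$, we have the inversion formula \cite[Corollary 3.2.3]{book}
\begin{equation}\label{inv}
f=c_g\int_{\rdd}\langle f,\pi(q)g\rangle\,\pi(q)g\,dq,\qquad c_g=(2\pi)^{-d}\|g\|_{L^2}^{-2}.
\end{equation}
The integral converges in $\cS(\rd)$, since the coefficients decay rapidly and the seminorms of $\pi(q)g$ grow polynomially.

We use the definition of the Weyl quantization in its weak form,
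\begin{equation}\label{weyl}
\langle b^wf,h\rangle=(2\pi)^{-d}\iint b(y,\eta)\Big(\int e^{iv\eta}f(y-\tfrac v2)\overline{h(y+\tfrac v2)}\,dv\Big)dy\,d\eta.
\end{equation}
It shows that $b^w$ is symmetric for real $b$, and that $b^w\pi(p)=\pi(p)\,b(p+\cdot)^w$.

\section{Exponentially weighted phase space estimates}

Let $\varphi$ be the positive multiple of $e^{-y^2/2}$ for which $c_\varphi=1$, and set
\[
Vf(q)=\langle f,\pi(q)\varphi\rangle,\qquad \|f\|_\eps=\sup_{q\in\rdd}e^{\eps|q|}|Vf(q)|\in[0,\infty].
\]
Exponential decay will come from the following elementary fact. If $F$ is holomorphic near the tube $\{\zeta\in\mathbb{C}^n:|\im\zeta|\leq\rho\}$ and is $O(e^{-|\re\zeta|})$ on it, then
\begin{equation}\label{shift}
|\widehat F(\omega)|\leq e^{-\rho|\omega|}\sup_{|\theta|\leq\rho}\int_{\mathbb{R}^n}|F(\zeta+i\theta)|\,d\zeta,\qquad\omega\in\mathbb{R}^n.
\end{equation}
For $\omega\neq0$ this follows by moving the integration to $\mathbb{R}^n-i\rho\,\omega/|\omega|$.

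It is known that the quantities $\|f\|_\eps$ describe $S^1_1(\rd)$ \cite{gs,gz}. We include a proof.

\begin{lemma}\label{char}
For $\cB\subset\cS(\rd)$ the following are equivalent, all implied constants being uniform in $f\in\cB$.
\begin{itemize}
\item[(a)] $\cB$ is a bounded subset of $S^1_1(\rd)$.
\item[(b)] For some $\eps>0$, every $f\in\cB$ extends holomorphically to the tube $\{y+i\theta:|\theta|<\eps\}$, where $|f(y+i\theta)|\lesssim e^{-\eps|y|}$.
\item[(c)] For some $\eps>0$, $\|f\|_\eps\lesssim1$ for $f\in\cB$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). Let $\eps=1/(2C)$. Multiplying \eqref{gs} by $\eps^{|\gamma|}/\gamma!$ and summing over $\gamma$ gives $e^{\eps|y|}|\partial^\nu f(y)|\leq2^dC^{|\nu|+1}\nu!$. Now sum the Taylor series of $f$ at $y$.

(b)$\Rightarrow$(a). Cauchy's inequalities give $|\partial^\nu f(y)|\lesssim(2d/\eps)^{|\nu|}\nu!\,e^{-\eps|y|}$, and we have $|y^\gamma|e^{-\eps|y|}\leq(d/\eps)^{|\gamma|}\gamma!$.

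(b)$\Rightarrow$(c). By \eqref{shift}, applied to $F(y)=f(y)\varphi(y-x)$ with $\rho=\eps/2$,
\[
|Vf(x,\xi)|\lesssim e^{-\eps|\xi|/2}\int e^{-\eps|y|}e^{-|y-x|^2/2}\,dy\lesssim e^{-\eps(|x|+|\xi|)/2}.
\]

(c)$\Rightarrow$(b). Suppose $\|f\|_{4\eps}\lesssim1$. By \eqref{inv},
\[
f(y)=\iint Vf(x,\xi)\,e^{i\xi(y-x)}\varphi(y-x)\,dx\,d\xi.
\]
If $y$ is replaced by $y+i\theta$, $|\theta|<\eps$, the integrand is $O(e^{-\eps|x|-\eps|\xi|}e^{-|y-x|^2/2})$. So the integral is holomorphic in this tube and is $O(e^{-\eps|y|})$ there.
\end{proof}

By (b) and Cauchy's inequalities, the operators $y_k$ and $D_{y_k}$ map bounded subsets of $S^1_1(\rd)$ into bounded subsets.

Our main estimate says that a solution which is exponentially localized at a point of phase space stays exponentially localized along the trajectory through that point.

\begin{theorem}\label{est}
Assume {\bf (i)--(iii)} and let $\delta=1/(4C_0)$. There is a constant $K$, depending only on $d$ and $C_0$, such that every solution $u\in C^1([s,T],\cS(\rd))$ of $D_tu+a^wu=0$ satisfies
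\begin{equation}\label{esteq}
\|\pi(z^t)^*u(t)\|_{\eps(t)}\leq e^{K(t-s)}\|\pi(z^s)^*u(s)\|_{\eps_0},\qquad \eps(t)=\eps_0e^{-\lambda(t-s)},
\end{equation}
for all $z\in\rdd$, $t\in[s,T]$ and $0<\eps_0\leq\delta$.
\end{theorem}

\begin{proof}
Define the unitary operators
\[
\Pi_t(z)=e^{i\psi(t,z)}\pi(z^t).
\]
Let $\partial$ denote the derivative with respect to $t$ or to one component of $z$. For $h\in\cS(\rd)$, differentiation of $e^{i\psi+i\xi^t(y-x^t)}h(y-x^t)$ gives
\begin{equation}\label{diff}
\partial\big(\Pi_t(z)h\big)=i\,\Pi_t(z)\big[(\partial\psi-\xi^t\partial x^t)+(\partial\xi^t)y-(\partial x^t)D_y\big]h.
\end{equation}
When $\partial=\partial_t$, the operator in square brackets is, by \eqref{flow},
\[
-a(t,z^t)-a_x(t,z^t)y-a_\xi(t,z^t)D_y.
\]
Moreover $a^w\Pi_t(z)=\Pi_t(z)\,a(t,z^t+\cdot)^w$. Hence, along any trajectory $p^t$,
\begin{equation}\label{packet}
(D_t+a^w)\Pi_t(p)\varphi=\Pi_t(p)\,r_{t,p}^w\varphi,
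\end{equation}
where
\[
r_{t,p}(\zeta)=a(t,p^t+\zeta)-a(t,p^t)-\nabla_z a(t,p^t)\,\zeta.
\]
The error in \eqref{packet} is controlled by the next result, whose proof we postpone.

\begin{proposition}\label{rem}
There is a constant $C$, depending only on $d$ and $C_0$, such that
\[
|V(r_{t,p}^w\varphi)(q)|\leq k(q):=C(1+|q|)^2e^{-2\delta|q|},\qquad t\in[0,T],\ p,q\in\rdd.
\]
\end{proposition}

Since $\partial_tu=-ia^wu$ and $a^w$ is symmetric, \eqref{packet} gives
\[
\frac{d}{dt}\langle u(t),\Pi_t(p)\varphi\rangle=-i\langle u(t),\Pi_t(p)\,r_{t,p}^w\varphi\rangle.
\]
Insert the expansion $r_{t,p}^w\varphi=\int V(r_{t,p}^w\varphi)(q)\,\pi(q)\varphi\,dq$, integrate in time and take absolute values. For $U(t,p)=|\langle u(t),\pi(p)\varphi\rangle|$ we obtain
\begin{equation}\label{volterra}
U(t,p^t)\leq U(s,p^s)+\int_s^t\int_{\rdd}k(q)\,U(\tau,p^\tau+q)\,dq\,d\tau.
\end{equation}

Now fix $z\in\rdd$ and $N\geq1$, and set
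\[
m(t,p)=\min\big\{N,\,e^{\eps(t)|p-z^t|}\big\},\qquad M(t)=\sup_{p\in\rdd}m(t,p)U(t,p).
\]
The function $M$ is bounded, because $m\leq N$, and measurable, being a supremum of continuous functions. By \eqref{lip}, $\eps(t)|p^t-z^t|$ is nonincreasing in $t$. Since $\eps(\tau)\leq\delta$, it follows that
\[
m(t,p^t)\leq m(\tau,p^\tau)\leq e^{\delta|q|}\,m(\tau,p^\tau+q),\qquad s\leq\tau\leq t.
\]
Multiply \eqref{volterra} by $m(t,p^t)$ and take the supremum over $p$. As $p\mapsto p^t$ is onto, this yields
\[
M(t)\leq M(s)+K\int_s^tM(\tau)\,d\tau,\qquad K=\int_{\rdd}k(q)e^{\delta|q|}\,dq<\infty.
\]
By Gronwall's inequality, $M(t)\leq e^{K(t-s)}M(s)$. When $N\to\infty$, $M(t)$ increases to
\[
\sup_{p\in\rdd}e^{\eps(t)|p-z^t|}U(t,p)=\|\pi(z^t)^*u(t)\|_{\eps(t)},
\]
and \eqref{esteq} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rem}]
By {\bf (ii)}, the Taylor series of $a(t,\cdot)$ at real points extend it holomorphically to $|\im\zeta|<1/C_0=4\delta$. On the convex tube $|\im\zeta|\leq2\delta$ the second derivatives of the extension are bounded in terms of $d$ and $C_0$. By Taylor's formula, $r=r_{t,p}$ therefore satisfies
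\begin{equation}\label{quad}
|r(\zeta)|\lesssim|\zeta|^2,\qquad|\im\zeta|\leq2\delta,
\end{equation}
uniformly in $t$ and $p$.

Let $q=(x,\xi)$, and take $f=\varphi$, $h=\pi(q)\varphi$ in \eqref{weyl}. Since
\[
|y-\tfrac v2|^2+|y+\tfrac v2-x|^2=2|y-\tfrac x2|^2+\tfrac12|v-x|^2,
\]
the inner integral is, up to a positive constant depending only on $d$,
\[
e^{ix\xi/2}\,e^{i(x\eta-\xi y)}\,e^{-|y-x/2|^2-|\eta-\xi/2|^2}.
\]
Consequently
\[
|V(r^w\varphi)(q)|=c_d\,|\widehat F(\xi,-x)|,\qquad F(\zeta)=r(\zeta)\,e^{-(\zeta-q/2)^2}.
\]
From \eqref{shift} with $\rho=2\delta$ and \eqref{quad} we conclude that
\[
|V(r^w\varphi)(q)|\lesssim e^{-2\delta|q|}\int_{\rdd}(1+|\zeta|)^2e^{-|\zeta-q/2|^2}\,d\zeta\lesssim(1+|q|)^2e^{-2\delta|q|}.\qedhere
\]
\end{proof}

For smooth symbols the same Gaussian integral is estimated by integration by parts in \cite[Section 3]{mmt} and \cite[Section 3.2]{robert}. For bounded analytic symbols, the exponential decay of such matrix coefficients is proved in \cite{gabor}.

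\section{Proof of the main result (Theorem \ref{main})}

Set
\[
W=W(t,s,z)=\Pi_t(z)^{-1}S(t,s)\Pi_s(z),\qquad G(t,s,z,\cdot)=c_g\,W(t,s,z)g,
\]
so that
\[
c_g\,S(t,s)\pi(z^s)g=e^{i\psi(t,z)-i\psi(s,z)}\pi(z^t)G(t,s,z,\cdot).
\]
In \eqref{inv} substitute $q=z^s$, which preserves the measure, and apply $S(t,s)$ under the integral sign. This gives \eqref{rep}.

Let $h\in S^1_1(\rd)$. By Lemma \ref{char}, $\|h\|_{\eps_0}<\infty$ for some $\eps_0\in(0,\delta]$. Theorem \ref{est}, applied to $u(t)=S(t,s)\pi(z^s)h$, gives
\begin{equation}\label{Wbound}
\|W(t,s,z)h\|_{\eps_0e^{-\lambda T}}\leq e^{KT}\|h\|_{\eps_0}.
\end{equation}
Using Lemma \ref{char} again, we see that for every $h\in S^1_1(\rd)$
\begin{equation}\label{bounded}
\{W(t,s,z)h:\ 0\leq s\leq t\leq T,\ z\in\rdd\}\ \text{ is bounded in }S^1_1(\rd).
\end{equation}
With $h=g$ this is the required bound for $\alpha=0$.

The other values of $\alpha$ reduce to \eqref{bounded}. Write $\partial_j=\partial/\partial z_j$. The scalar term $\kappa_j=\partial_j\psi-\xi^t\partial_jx^t$ in \eqref{diff} does not depend on $t$, because by \eqref{flow}
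\[
\partial_t\kappa_j=\big(\dot x^t-a_\xi(t,z^t)\big)\partial_j\xi^t-\big(\dot\xi^t+a_x(t,z^t)\big)\partial_jx^t=0.
\]
With $L_j^t=(\partial_j\xi^t)y-(\partial_jx^t)D_y$, formula \eqref{diff} gives
\[
\partial_j\Pi_s=i\,\Pi_s(\kappa_j+L_j^s),\qquad \partial_j(\Pi_t^{-1})=-i(\kappa_j+L_j^t)\Pi_t^{-1}.
\]
As operators on $\cS(\rd)$, $\Pi_s(z)$ and $\Pi_t(z)^{-1}$ are strongly smooth and locally equicontinuous in $z$, so the product rule applies to $W$. The terms with $\kappa_j$ cancel, and
\[
\partial_jW=i\,(WL_j^s-L_j^tW).
\]
Iterating, we find that $\partial_z^\alpha G$ is a finite sum of terms
\begin{equation}\label{terms}
c(t,s,z)\,P\,W(t,s,z)\,Qg,
\end{equation}
where $P$ and $Q$ are fixed products of the operators $y_k$, $D_{y_k}$, and $c$ is a polynomial in the components of $\partial_z^\beta z^t$ and $\partial_z^\beta z^s$, $1\leq|\beta|\leq|\alpha|$.

These derivatives of the flow are uniformly bounded, by induction on $|\beta|$. Indeed, differentiating \eqref{flow} shows that $\partial_z^\beta z^t$ solves a linear system whose matrix has norm at most $\lambda$ and whose initial value is independent of $z$. Its source term is a polynomial in the $\partial_z^{\beta'}z^t$, $1\leq|\beta'|<|\beta|$, with coefficients bounded by {\bf (ii)}.

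Thus $c$ is bounded. Since $Qg\in S^1_1(\rd)$ and $P$ preserves bounded subsets of $S^1_1(\rd)$, it follows from \eqref{bounded} that each term \eqref{terms} stays in a bounded subset of $S^1_1(\rd)$. Theorem \ref{main} is proved.\qed

\section{Exponential sparsity}

In \cite[Section 5]{cnr} the decay of the Gabor matrix of the propagator is deduced from \eqref{rep}. In the present approach it is a direct consequence of the weighted estimate.

\begin{corollary}
Assume {\bf (i)--(iii)} and let $g\in S^1_1(\rd)$. For some $C,\eps>0$,
\[
|\langle S(t,s)\pi(z^s)g,\pi(p)g\rangle|\leq Ce^{-\eps|p-z^t|},\qquad p,z\in\rdd,\ 0\leq s\leq t\leq T.
\]
\end{corollary}

\begin{proof}
The left-hand side equals $|\langle Wg,\pi(p-z^t)g\rangle|$. Expanding $Wg$ by \eqref{inv} with the window $\varphi$, we bound it by
\[
\int_{\rdd}|V(Wg)(q)|\,|Vg(q-p+z^t)|\,dq\leq\|Wg\|_{2\eps}\|g\|_\eps\,e^{-\eps|p-z^t|}\int_{\rdd}e^{-\eps|q|}\,dq.
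\]
For small $\eps$ both norms are uniformly bounded, by Lemma \ref{char} and \eqref{Wbound}.
\end{proof}

\end{document}
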